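\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\op}{\mathsf{op}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{On braided Hopf algebras, Hopf monads and the Nichols--Zoeller theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a Hopf algebra in a braided tensor category of moderate growth, over any field. We show that $H$, and every nonzero relative Hopf module, is faithfully flat over each coideal subalgebra of $H$. This extends the theorems of Nichols--Zoeller and Skryabin to categories with no fibre functor and no nonzero projective objects.

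As consequences, we obtain Lagrange's formula, the uniqueness of integrals for coideal subalgebras, and a bijection between coideal subalgebras and quotient module coalgebras. In particular, quotients of finite group schemes by subgroup schemes exist in every symmetric tensor category of moderate growth.

We also give a version without braiding: induction from a Hopf submonad to an exact Hopf monad is an exact functor, provided that the base category has subfactorial growth.

\smallskip
{\bf MSC2020} 16T05; 18M15; 18M05; 18C15
\end{abstract}

%========================================================%

\section{Introduction}

Hopf algebras in braided tensor categories are a common generalisation of finite dimensional Hopf algebras, finite supergroup schemes and finite dimensional Nichols algebras. Much of the classical theory is available for them: the antipode is invertible, and there is an invertible object of integrals~\cite{lyu,tak:finite,bklt}. A deeper classical result is the theorem of Nichols and Zoeller~\cite{nz}, that a finite dimensional Hopf algebra is free over its Hopf subalgebras. Skryabin~\cite{skr} extended it to coideal subalgebras, and it is on these theorems that the Galois theory of finite dimensional Hopf algebras rests.

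\medskip

Do they hold in an abstract braided tensor category? Freeness cannot be taken literally, since $H$ need not be of the form $X\ot B$ even as an object (Example~\ref{ex:notfree}). The problem is whether $H$ is \emph{faithfully flat} over a coideal subalgebra $B$, which is the property needed for descent and for the construction of quotients.

\medskip

The positive answers known to us use additional structure on the category. Scharfschwerdt~\cite{sch} treated Hopf algebras in Yetter--Drinfeld modules, and Takeuchi~\cite{tak:survey} those living on braided vector spaces; for coideal subalgebras in the Yetter--Drinfeld setting, see~\cite{hs}. In these cases objects have underlying vector spaces. For \emph{finite} tensor categories, flatness over Hopf subalgebras follows from the theorem of Etingof and Ostrik that surjective tensor functors preserve projectives~\cite[Theorem~2.5]{eo}, and the categorical counterpart of Skryabin's projectivity theorem is due to Coulembier, Stroi\'nski and Tubbenhauer~\cite{cst}. Both use projective objects. Finally, Coulembier and Sherman~\cite{cs} construct homogeneous spaces of algebraic groups in symmetric tensor categories of moderate growth, assuming that the category is geometrically reductive and maximally nilpotent.

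\medskip

We solve the problem for all braided tensor categories of \emph{moderate growth}, that is, those in which the length of $X^{\ot n}$ grows at most exponentially for each object $X$. All the categories mentioned above are of this kind. We do not settle it for arbitrary growth. For Hopf subalgebras, and more generally for Hopf submonads, we can allow lengths of size $n^{o(n)}$, but this still leaves out Deligne's interpolation categories.

\medskip

The classical proofs split off projective summands or count minimal numbers of generators, and neither can be done here. Our substitute is a maximum principle. Moderate growth provides a positive real dimension function. We show that every $B$-module, once tensored with two fixed objects, contains a free submodule which accounts for a fixed proportion of its dimension. On the other hand, a projection formula shows that the relative size of $\Tor_1$ is not changed by this tensoring. These two facts force $\Tor_1$ to vanish. The reasoning is related to the Frobenius--Perron argument of~\cite{eo} and to the study of the non-projective part of tensor powers in~\cite{bs}. The main work lies in producing the free submodule, and this is done by another application of the same principle.

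\medskip

Section~\ref{sec:prelim} constructs dimension functions and recalls relative Hopf modules. Section~\ref{sec:flat} proves the flatness theorem, and Section~\ref{sec:galois} derives its consequences for integrals, quotient coalgebras and group schemes. Section~\ref{sec:monads}, which is independent of the two preceding ones, treats tensor functors and Hopf monads.

Throughout, algebras, modules and comodules are objects of the tensor category itself, not of its ind-completion. In particular they have finite length.

%========================================================%

\section{Preliminaries}\label{sec:prelim}

\subsection{Tensor categories and dimension functions}

Fix a field $\Bbbk$. A \emph{tensor category} is an essentially small $\Bbbk$-linear abelian rigid monoidal category, with objects of finite length, finite dimensional hom-spaces and $\mathrm{End}(\I)=\Bbbk$; see~\cite{egno}. Its unit is simple, its tensor product is exact, and the tensor product of nonzero objects is nonzero. A \emph{tensor functor} is a $\Bbbk$-linear exact strong monoidal functor. We suppress the associativity and unit constraints, and write $1$ for identity morphisms.

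The length of $X$ is denoted by $\ell(X)$. The Grothendieck ring $\Gr(\C)$ is ordered by declaring the classes of objects to be nonnegative.

\begin{definition}
A tensor category has \emph{moderate growth} if $\log\ell(X^{\ot n})=O(n)$ for each nonzero object $X$, and \emph{subfactorial growth} if $\log \ell(X^{\ot n})=o(n\log n)$ for each such $X$. A \emph{dimension function} is a ring homomorphism $d:\Gr(\C)\to\mathbb R$ with $d(X)>0$ for all $X\neq 0$.
\end{definition}

The last step of the next proof is the usual extremality argument of the Vershik--Kerov ring theorem~\cite{kerov}.

\begin{lemma}\label{lem:dim}
In a braided tensor category of moderate growth, any finite set of objects lies in a full tensor subcategory which is closed under subquotients and has a dimension function.
\end{lemma}

\begin{proof}
Let $U$ be the direct sum of the given objects, their duals and $\I\oplus\I$. In a braided category every object is isomorphic to its double dual, so the subquotients of the powers $U^{\ot m}$ form a tensor subcategory. Its Grothendieck ring $R$ is commutative, and each $x\geq 0$ in $R$ is bounded above by a power of $u=[U]$.

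Call \emph{state} an additive map $\varphi:R\to\mathbb R$ with $\varphi(1)=1$ and $\varphi(x)\geq0$ for $x\geq 0$. For $\lambda$ large enough, the series $\sum_{n\geq0}\lambda^{-n}\ell(xu^n)$ converges for all $x$. After normalisation it defines a state satisfying
\[
\varphi(ux)\leq\lambda\varphi(x)\qquad (x\geq 0).
\]
The states with this property form a convex set. It is compact for pointwise convergence, because $0\leq x\leq u^m$ implies $0\leq\varphi(x)\leq\lambda^m$. Since $\varphi(u)\geq1$, the assignment $\varphi\mapsto\varphi(u\,\cdot)/\varphi(u)$ is a continuous self-map of this set. By the Schauder--Tychonoff theorem it has a fixed point. Hence, for some $\mu>0$, the set of states with
\begin{equation}\label{eq:eigen}
\varphi(ux)=\mu\varphi(x)\qquad(x\in R)
\end{equation}
is nonempty. It is again compact and convex; let $d$ be one of its extreme points.

Take $0\leq y\leq u^m$. The functionals $d(y\,\cdot)$ and $d((u^m-y)\,\cdot)$ are nonnegative, satisfy~\eqref{eq:eigen}, and add up to $\mu^m d$. A nonnegative functional which satisfies~\eqref{eq:eigen} and vanishes at $1$ is zero. By extremality, $d(y\,\cdot)$ is therefore proportional to $d$, so $d(yx)=d(y)d(x)$. Finally, for $X\ne0$ the unit is a subquotient of $X\ot X^*$, whence $d(X)d(X^*)\geq1$ and $d(X)>0$.
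\end{proof}

\subsection{Coideal subalgebras and relative Hopf modules}

Until the end of Section~\ref{sec:galois}, $\C$ is a tensor category with braiding $c$, and $(H,m,\eta,\Delta,\eps,S)$ is a Hopf algebra in $\C$. The antipode $S$ is invertible~\cite{tak:finite,bklt}. Consequently, $H^\op=(H,mc^{-1},\Delta)$ and $H^{\mathsf{cop}}=(H,m,c^{-1}\Delta)$ are Hopf algebras for the inverse braiding, both with antipode $S^{-1}$~\cite{majid}.

The category $\C^H$ of right $H$-comodules is rigid monoidal. Objects of $\C$ are regarded as comodules with trivial coaction. We denote by $V^\vee$ the dual of $V$ with evaluation $V\ot V^\vee\to\I$, so that $V\ot-$ is left adjoint to $V^\vee\ot-$.

\medskip

Let $B\subseteq H$ be a \emph{right coideal subalgebra}, that is, a subalgebra with $\Delta(B)\subseteq B\ot H$. Then $B$ is an algebra in $\C^H$, and its left (right) modules in $\C^H$ are called left (right) \emph{relative Hopf modules}. Both $B$ and $H$ are examples, on either side.

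We write $\C_B$ for the category of right $B$-modules in $\C$, and $a_X$ for the action on $X\in\C_B$. For $Y\in\C$, the object $Y\ot X$ is a $B$-module through its last factor; the modules $Y\ot B$ are called \emph{free}. A module is \emph{trivial} if $B$ acts through $\eps$, and $\I$ is always regarded as a trivial module. Put $B^+=B\cap\ker\eps$. A left $B$-module $P$ is \emph{faithfully flat} if the functor $-\ot_BP:\C_B\to\C$ is exact and faithful; similarly on the other side.

\begin{remark}\label{rem:sides}
The braiding identifies the monoidal category of $H^\op$-comodules with $\C^H$ endowed with the reversed tensor product. In this way a right relative Hopf module $M$ for $B\subseteq H$ becomes a left one for $B^\op\subseteq H^\op$, and $M\ot_BX\cong X\ot_{B^\op}M$ for every left $B$-module $X$. Results on left relative Hopf modules therefore hold for right ones as well. Reversing the tensor product of $\C$ exchanges right and left coideal subalgebras.
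\end{remark}

\subsection{The projection formula}

For a comodule $(V,\rho)$, consider the composite
\[
\sigma_V:\ H\ot V\xrightarrow{1\ot\rho}H\ot V\ot H\xrightarrow{c_{H,V}\ot1}V\ot H\ot H\xrightarrow{1\ot m}V\ot H.
\]
It is natural with respect to comodule morphisms. The associativity of $m$ and the naturality of $c$ give
\begin{equation}\label{eq:sigma}
\sigma_\I=1,\qquad \sigma_{V\ot W}=(1\ot\sigma_W)(\sigma_V\ot1).
\end{equation}
Moreover, $\sigma_V$ is invertible. Indeed, $\rho'=c_{H,V}^{-1}\rho$ is a left coaction of $H^{\mathsf{cop}}$, and $c_{H,V}^{-1}\sigma_V=(m\ot1)(1\ot\rho')$ has inverse $(m\ot 1)(1\ot S^{-1}\ot1)(1\ot\rho')$.

For $X\in\C_B$, let $X\lhd H$ denote $X\ot H$ with the diagonal action
\[
X\ot H\ot B\xrightarrow{1\ot\sigma_B}X\ot B\ot H\xrightarrow{a_X\ot1}X\ot H.
\]
Since $\Delta$ is an algebra morphism, the coaction $1\ot\Delta$ makes $X\lhd H$ a right relative Hopf module. The functor $-\lhd H$ is exact, and $(Y\ot X)\lhd H=Y\ot(X\lhd H)$.

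For a left $B$-module $P$, let $\Tor_n(X,P)\in\C$ be the homology of the bar complex with terms $X\ot B^{\ot n}\ot P$. Thus $\Tor_0(X,P)=X\ot_BP$, and $\Tor_n(X,P)=0$ for $n>0$ when $X$ is free. As $\ot$ is exact, short exact sequences in $X$ give long exact sequences, and $\Tor_n(Y\ot X,P)\cong Y\ot\Tor_n(X,P)$.

\begin{lemma}\label{lem:proj}
Let $M$ be a right and $P$ a left relative Hopf module. Then:
\begin{enumerate}
\item $M\lhd H\cong H\ot M$ in $\C_B$, where on the right $B$ acts on $M$ only.
\item $\Tor_n(X\lhd H,P)\cong\Tor_n(X,P)\ot H$ for all $X\in\C_B$ and $n\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The action $a_M$ is a comodule morphism. Naturality and~\eqref{eq:sigma} give
$\sigma_M(1\ot a_M)=(a_M\ot1)(1\ot\sigma_B)(\sigma_M\ot1)$, which says that the isomorphism $\sigma_M$ is $B$-linear.

2. The isomorphisms
\[
1\ot\sigma_{B^{\ot n}\ot P}:\ X\ot H\ot B^{\ot n}\ot P\longrightarrow X\ot B^{\ot n}\ot P\ot H
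\]
commute with the first face map of the bar complexes by~\eqref{eq:sigma}. They commute with the other faces by naturality, since these are induced by comodule morphisms $B^{\ot n}\ot P\to B^{\ot(n-1)}\ot P$.
\end{proof}

%========================================================%

\section{Coideal subalgebras and flatness}\label{sec:flat}

In Sections~\ref{ssec:max}--\ref{ssec:free} we assume that $\C$ has a dimension function $d$. The dimension of a module is that of its underlying object.

\subsection{A maximum principle}\label{ssec:max}

Consider the endofunctor of $\C_B$ given by
\[
\Phi(X)=B^\vee\ot(X\lhd H).
\]
It multiplies dimensions by the constant $D=d(B^\vee)d(H)$.

\begin{definition}
A real function $f$ on the isomorphism classes of $\C_B$ is \emph{admissible} if:
\begin{enumerate}
\item $0\leq f\leq Cd$ for some constant $C$;
\item $f(X)\leq f(X')+f(X/X')$ for every submodule $X'\subseteq X$;
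\item $f(\Phi(X))=Df(X)$ for all $X$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:max}
Let $f$ be admissible and $r\geq0$. Suppose that for every $X\in\C_B$ there is a submodule $X'\subseteq\Phi(X)$ with $d(X')\geq d(X)$ and $f(X')\leq rd(X')$. Then $f\leq rd$.

If, in addition, $f$ is additive on short exact sequences and agrees with $rd$ on free modules, then $f=rd$.
\end{lemma}

\begin{proof}
Let $s$ be the supremum of $f(X)/d(X)$ over $X\neq0$; it is finite. Suppose that $s>r$. For every $X$ we have
\[
Df(X)=f(\Phi(X))\leq rd(X')+s\bigl(Dd(X)-d(X')\bigr)\leq\bigl(sD-(s-r)\bigr)d(X).
\]
Hence $s\leq s-(s-r)/D$, which is absurd. This proves $f\leq rd$.

Under the additional assumptions, $rd-f$ is additive, nonnegative and zero on free modules. Every module is a quotient of a free one, so $rd-f=0$.
\end{proof}

\subsection{A Nakayama lemma for trivial composition factors}

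For $X\in\C_B$, let $t_0(X)$ be the sum of the dimensions of the trivial composition factors of $X$, counted with multiplicity. We cannot rule out that tensoring with an object of $\C$ creates new trivial factors, so we stabilise:
\[
t_Y(X)=\frac{t_0(Y\ot X)}{d(Y)}\quad(0\neq Y\in\C),\qquad t(X)=\sup_Y t_Y(X).
\]

\begin{lemma}\label{lem:t}
The function $t$ is additive on short exact sequences, and satisfies $t_0\leq t\leq d$ and $t(Y\ot X)=d(Y)t(X)$.
\end{lemma}

\begin{proof}
The bounds are clear. If $W$ is trivial, so are all composition factors of $Y\ot W$. Hence $t_0(Y\ot X)\geq d(Y)t_0(X)$. The braiding gives an isomorphism of modules $Y\ot Y'\ot X\cong Y'\ot Y\ot X$, and therefore
\[
t_{Y'\ot Y}\geq\max(t_Y,t_{Y'}).
\]
So $t$ is the supremum of a directed family of additive functions, and is additive. For $Y\neq0$, the same inequality gives $t(Y\ot X)=d(Y)\sup_{Y'}t_{Y'\ot Y}(X)=d(Y)t(X)$.
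\end{proof}

A free module $Y\ot B$ also carries a left action of $B$, namely
\[
\lambda_Y:\ B\ot Y\ot B\xrightarrow{c_{B,Y}\ot1}Y\ot B\ot B\xrightarrow{1\ot m}Y\ot B.
\]

\begin{lemma}\label{lem:nakayama}
Let $K\subseteq Y\ot B$ be a right submodule which is stable under $\lambda_Y$, and such that $(1\ot\eps)(K)=Y$. Then $t\bigl((Y\ot B)/K\bigr)=0$.
\end{lemma}

\begin{proof}
The morphisms
\[
\mu_W=(1\ot a_W)(c_{W,Y}\ot1):\ W\ot Y\ot B\longrightarrow Y\ot W
\]
are natural in $W\in\C_B$. If $W$ is trivial, the hypothesis on $(1\ot\eps)(K)$ shows that $\mu_W$ maps $W\ot K$ onto $Y\ot W$.

Now fix $Y'\neq0$ and take $W=Y'\ot B$. Then $\mu_W=(c_{Y',Y}\ot1)(1\ot\lambda_Y)$. Since $K$ is stable under $\lambda_Y$, the image of $W\ot K$ lies in the submodule
\[
\widetilde K=(c_{Y',Y}\ot1)(Y'\ot K)\subseteq Y\ot W,
\]
which is isomorphic to $Y'\ot K$. Choose a composition series $(W_i)$ of $W$, and filter $\widetilde K$ by the submodules $\widetilde K_i=\widetilde K\cap(Y\ot W_i)$. By naturality, $\mu_W(W_i\ot K)\subseteq\widetilde K_i$. The first paragraph then shows that the inclusion
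\[
\widetilde K_i/\widetilde K_{i-1}\subseteq Y\ot(W_i/W_{i-1})
\]
is an equality whenever $W_i/W_{i-1}$ is trivial. It follows that
\[
t_0(Y'\ot K)\geq d(Y)\,t_0(Y'\ot B).
\]
Dividing by $d(Y')$ and taking suprema, we find $t(K)\geq d(Y)t(B)=t(Y\ot B)$. We conclude by additivity.
\end{proof}

\subsection{Large free submodules}\label{ssec:free}

Let $X\in\C_B$. In this subsection, $X\ot B$ is the free module on the underlying object of $X$. It is a right relative Hopf module with coaction $1\ot\Delta$. The comodule morphism $1\ot\eta:X\to X\lhd H$ extends to a morphism of relative Hopf modules
\[
\gamma=(a_X\ot1)(1\ot\Delta):\ X\ot B\longrightarrow X\lhd H,
\]
which satisfies $(1\ot\eps)\gamma=a_X$. As $X$ has trivial coaction, $c_{B,X}$ is a comodule morphism. Hence $\lambda_X$ is a morphism of right relative Hopf modules, its domain having the tensor product coaction. Transposing $\gamma\lambda_X$ in $\C^H$, we obtain a morphism of relative Hopf modules
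\[
\theta_X:\ X\ot B\longrightarrow B^\vee\ot(X\lhd H)=\Phi(X).
\]
Its kernel plays the role which the largest costable ideal inside an annihilator has in~\cite{skr}.

\begin{proposition}\label{prop:free}
For every $X\in\C_B$, the morphism $\theta_X$ is a monomorphism.
\end{proposition}

\begin{proof}
The kernel $K$ of $\theta_X$ is a relative Hopf submodule of $X\ot B$. By adjunction, it is the largest subobject such that $\gamma\lambda_X$ vanishes on $B\ot K$. The associativity of $\lambda_X$ shows that $K$ is stable under $\lambda_X$, and its unitality shows that
\begin{equation}\label{eq:K}
K\subseteq\ker\gamma\subseteq\ker a_X.
\end{equation}

Let $Y=(1\ot\eps)(K)$, a subobject of $X$ in $\C$. The inclusion of $K$ in $X\ot H$ equals the composite
\[
K\longrightarrow K\ot H\xrightarrow{(1\ot\eps)\ot1}X\ot H,
\]
where the first arrow is the coaction. Hence $K\subseteq(X\ot B)\cap(Y\ot H)=Y\ot B$. The quotient $Q=(Y\ot B)/K$ is a relative Hopf module, and $t(Q)=0$ by Lemma~\ref{lem:nakayama}. The image $X'\subseteq\Phi(X)$ of $\theta_X$ fits into an exact sequence
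\begin{equation}\label{eq:Q}
0\longrightarrow Q\longrightarrow X'\longrightarrow (X/Y)\ot B\longrightarrow0.
\end{equation}
By~\eqref{eq:K}, $X'$ maps onto $X$, so $d(X')\geq d(X)$.

We apply the maximum principle to the function
\[
\alpha(W)=t(W\lhd H),\qquad W\in\C_B.
\]
By Lemma~\ref{lem:t}, $\alpha$ is additive, $0\leq\alpha\leq d(H)d$, and $\alpha(Y'\ot W)=d(Y')\alpha(W)$ for $Y'\in\C$. By Lemma~\ref{lem:proj}(1),
\begin{equation}\label{eq:alpha}
\alpha(M)=d(H)t(M)\quad\text{for every right relative Hopf module }M.
\end{equation}
Taking $M=W\lhd H$ gives $\alpha(W\lhd H)=d(H)\alpha(W)$, so $\alpha$ is admissible. Put $r=\alpha(B)/d(B)$; then $\alpha=rd$ on free modules. Notice that $r>0$, by~\eqref{eq:alpha} and because $B$ has the trivial quotient $\I$.

Equation~\eqref{eq:alpha} also gives $\alpha(Q)=0$, and so~\eqref{eq:Q} yields
\[
\alpha(X')=r\,d\bigl((X/Y)\ot B\bigr)\leq rd(X').
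\]
Since $X$ was arbitrary, Lemma~\ref{lem:max} shows that $\alpha=rd$ on all of $\C_B$. In particular $d(Q)=0$, that is, $K=Y\ot B$. By~\eqref{eq:K}, the action $a_X$ vanishes on $Y\ot B$. As it is unital, $Y=0$, and thus $K=0$.
\end{proof}

\subsection{Relative Hopf modules are flat}

\begin{theorem}\label{thm:main}
Let $\C$ be a braided tensor category of moderate growth, $H$ a Hopf algebra in $\C$ and $B\subseteq H$ a right coideal subalgebra. Then:
\begin{enumerate}
\item Every nonzero left or right relative Hopf module is faithfully flat over $B$. In particular, $H$ is faithfully flat over $B$ on both sides.
\item If $d$ is a dimension function on $\C$, then
\begin{equation}\label{eq:rank}
d(X\ot_BP)=\frac{d(X)\,d(P)}{d(B)}
\end{equation}
for every right $B$-module $X$ and left $B$-module $P$, at least one of which is a relative Hopf module. In particular, Lagrange's formula holds:
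\[
d(H)=d(B)\,d(H/B^+H)=d(B)\,d(H/HB^+).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Remark~\ref{rem:sides}, it is enough to consider a left relative Hopf module $P\neq0$. For the first assertion, we have to show that $\Tor_1(X,P)=0$ and $X\ot_BP\neq0$ for each nonzero $X\in\C_B$. For a given $X$, this involves only finitely many objects. By Lemma~\ref{lem:dim}, we may therefore assume in both assertions that $\C$ has a dimension function $d$.

Put $f(X)=d(\Tor_1(X,P))$. As $\Tor_1(X,P)$ is a subquotient of $X\ot B\ot P$, we have $f\leq d(B)d(P)d$. The long exact sequence shows that $f$ is subadditive, and Lemma~\ref{lem:proj}(2) that $f(\Phi(X))=Df(X)$. Thus $f$ is admissible. By Proposition~\ref{prop:free}, $\Phi(X)$ contains the free module $X'=X\ot B$, for which $d(X')\geq d(X)$ and $f(X')=0$. Lemma~\ref{lem:max} with $r=0$ gives $f=0$. So $-\ot_BP$ is exact.

It follows that $g(X)=d(X\ot_BP)$ is additive. It is bounded by $d(P)d$ and is admissible, again by Lemma~\ref{lem:proj}(2). On free modules it agrees with $rd$, where $r=d(P)/d(B)$. Applying Lemma~\ref{lem:max} with the same submodules $X'$, we obtain $g=rd$. This is~\eqref{eq:rank}, and it shows that $X\ot_BP\neq0$ for $X\neq0$. Lagrange's formula is the case of $\I\ot_BH$ and $H\ot_B\I$.
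\end{proof}

\begin{remark}
For vector spaces, freeness can be read off from~\eqref{eq:rank}. The module $P$ is projective, $r=\dim(\Bbbk\ot_BP)$ is an integer, and $\dim(X\ot_BP)=r\dim X$ for all simple $X$. So $P$ and $B^r$ have the same top, and are isomorphic. This recovers the theorem of~\cite{nz}, and the freeness theorem of~\cite{skr} for finite dimensional Hopf algebras.
\end{remark}

%========================================================%

\section{Integrals and Galois-type properties}\label{sec:galois}

We keep the hypotheses of Theorem~\ref{thm:main}. Whenever a dimension function appears below, it is taken on a subcategory containing the objects at hand, as provided by Lemma~\ref{lem:dim}.

\subsection{Coideal subalgebras are quasi-Frobenius}

The \emph{object of right integrals} of $B$ is the largest subobject of $B$ annihilated by right multiplication with $B^+$.

\begin{corollary}
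The left $B$-module $B^\vee$ is faithfully flat, and the object of right integrals of $B$ is invertible.
\end{corollary}

\begin{proof}
Being dual to a right $B$-module in $\C^H$, the object $B^\vee$ is a left relative Hopf module. This gives the first statement. The object of right integrals is dual to $\chi=\I\ot_BB^\vee$. If $d$ is a dimension function, so is $X\mapsto d(X^\vee)$. Applying~\eqref{eq:rank} to both, we get
\[
d(\chi\ot\chi^\vee)=\frac{d(B^\vee)}{d(B)}\cdot\frac{d(B^{\vee\vee})}{d(B^\vee)}=1.
\]
Hence the epimorphism $\chi\ot\chi^\vee\to\I$ is an isomorphism.
\end{proof}

\subsection{The Takeuchi correspondence}

We recall two constructions from~\cite{tak:rel}, which make sense in any braided tensor category. If $B$ is a right coideal subalgebra, then $HB^+$ is a left ideal and a coideal, so that
\[
\mathsf Z(B)=H/HB^+=H\ot_B\I
\]
is a quotient left $H$-module coalgebra of $H$. Conversely, for such a quotient $\pi:H\to Z$, the equaliser
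\[
\mathsf B(Z)=\I\mathbin{\square}_ZH
\]
of $(\pi\ot1)\Delta$ and $\pi\eta\ot1$ is a right coideal subalgebra.

\begin{corollary}\label{cor:galois}
The maps $\mathsf Z$ and $\mathsf B$ are mutually inverse bijections between the right coideal subalgebras and the quotient left $H$-module coalgebras of $H$. Moreover, $M\mapsto M\ot_B\I$ is an equivalence from right relative Hopf modules to right $\mathsf Z(B)$-comodules.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, $d(\mathsf Z(B))=d(H)/d(B)$. Reverse both the arrows and the tensor product of $\C$. Then $Z$ becomes a right coideal subalgebra of $H$, and $\I\mathbin{\square}_ZH$ becomes $H\ot_Z\I$. The same theorem thus gives $d(\mathsf B(Z))=d(H)/d(Z)$.

The projection $\pi:H\to\mathsf Z(B)$ agrees with $\pi\eta\eps$ on $B$. Since $\Delta(B)\subseteq B\ot H$, we obtain an inclusion $B\subseteq\mathsf B(\mathsf Z(B))$. For any $Z$, applying $1\ot\eps$ to the equation defining $\mathsf B(Z)$ shows that $\pi$ kills $\mathsf B(Z)^+$. We obtain an epimorphism $\mathsf Z(\mathsf B(Z))\to Z$. In both cases source and target have equal dimensions, so both morphisms are invertible.

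The functor $M\mapsto M\ot_B\I$ from relative Hopf modules to $\C$ has the right adjoint $Y\mapsto Y\ot H$. The unit is induced by the coaction and the counit by $\eps$, so the associated comonad is $-\ot\mathsf Z(B)$. The functor is right exact, and by~\eqref{eq:rank} it divides dimensions by $d(B)$. It is therefore exact and faithful, hence comonadic by Beck's theorem.
\end{proof}

If $\C$ is symmetric, commutative Hopf algebras in $\C$ are the function algebras $\mathcal O(G)$ of finite group schemes. For these, the next result removes the hypotheses of geometric reductivity and maximal nilpotence from the existence theorem of~\cite{cs}.

\begin{corollary}
Let $G$ be a finite group scheme in a symmetric tensor category of moderate growth, $G'$ a closed subgroup scheme, and $B\subseteq\mathcal O(G)$ the algebra of functions invariant under left translation by $G'$. Then $G\to\operatorname{Spec}B$ is a faithfully flat $G'$-torsor. Thus the quotient $G'\backslash G$ is the finite scheme $\operatorname{Spec}B$.
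\end{corollary}

\begin{proof}
Put $H=\mathcal O(G)$. We have $B=\mathsf B(\mathcal O(G'))$, so $H$ is faithfully flat over $B$, and $H/B^+H=\mathcal O(G')$ by Corollary~\ref{cor:galois}. The isomorphism of Lemma~\ref{lem:proj}(2), for $n=0$, $X=\I$ and $P=H$, is the canonical morphism $H\ot_BH\to\mathcal O(G')\ot H$.
\end{proof}

%========================================================%

\section{Hopf monads and flatness}\label{sec:monads}

For a Hopf subalgebra, modules can be tensored with one another, and this allows a shorter argument. It needs neither a braiding nor a dimension function. In this section tensor categories are not assumed to be braided.

\subsection{Exactness of the adjoint of a tensor functor}

If a tensor functor $F:\C\to\D$ has a left adjoint $L$, then rigidity provides natural isomorphisms
\begin{equation}\label{eq:hopf}
L(X\ot FN)\cong LX\ot N,\qquad L(FN\ot X)\cong N\ot LX.
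\end{equation}
In the terminology of~\cite{blv}, $L\dashv F$ is a Hopf adjunction.

\begin{theorem}\label{thm:adj}
Let $F:\C\to\D$ be a tensor functor with left adjoint $L$. Assume the following:
\begin{enumerate}
\item $\C$ has subfactorial growth.
\item Some object in the image of $F$ has a nonzero subquotient $P$ such that $L(X\ot P\ot Y)$ is exact in each of the variables $X,Y\in\D$.
\end{enumerate}
Then $L$ is exact.
\end{theorem}

\begin{proof}
The object $P\ot P^\vee$ has the same properties as $P$, so we may assume that there is an epimorphism $P\to\I$. Let $J$ be its kernel. Splicing the sequences
\[
0\longrightarrow J^{\ot(i+1)}\longrightarrow J^{\ot i}\ot P\longrightarrow J^{\ot i}\longrightarrow0
\]
gives a resolution $R_\bullet\to\I$ with $R_i=J^{\ot i}\ot P$. Let $L_iX$ be the $i$-th homology of $L(R_\bullet\ot X)$. As $L$ is right exact, $L_0=L$. The exactness of $L(R_i\ot-)$ provides long exact sequences. The exactness of $L(-\ot P\ot Y)$ and~\eqref{eq:hopf} give, respectively,
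\begin{equation}\label{eq:L1}
L_1(X\ot P\ot Y)=0,\qquad L_1(X\ot FN)\cong L_1X\ot N.
\end{equation}

Suppose that $L_1X\neq0$ for some $X$. Choose $N\in\C$ such that $P$ is a subquotient of $FN$. After enlarging it, we may assume that $N$ has $L(R_1\ot X)$ as a direct summand. The object $FN$ has a filtration with quotients $E'$, $P$, $E''$. Put $E=E'\oplus E''$. Since $P$ maps onto $\I$, we have $[E]+1\leq[FN]$ in $\Gr(\D)$.

The formula $e([Y])=\ell(L(R_1\ot X\ot Y))$ defines an additive, order preserving function on $\Gr(\D)$. Consider the induced filtration of $X\ot(FN)^{\ot j}$. By~\eqref{eq:L1}, $L_1$ kills the quotients in which a factor $P$ occurs, and the direct sum of the others is $X\ot E^{\ot j}$. Writing $b_j=\ell(N^{\ot j})$, we obtain
\[
b_j\leq\ell(L_1X\ot N^{\ot j})\leq\ell\bigl(L_1(X\ot E^{\ot j})\bigr)\leq e([E]^j).
\]
Consequently,
\[
\sum_{j=0}^n\binom njb_j\leq e\bigl(([E]+1)^n\bigr)\leq e([FN]^n)=\ell\bigl(L(R_1\ot X)\ot N^{\ot n}\bigr)\leq b_{n+1}.
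\]
With equality, this would be the recursion for the Bell numbers. As $b_0=1$, it follows that $b_n$ is at least the number of partitions of a set with $n$ elements. In particular $b_{2n}\geq n!$, contrary to subfactorial growth. Hence $L_1=0$, and $L$ is exact.
\end{proof}

Recall that $F$ is \emph{surjective} if every object of $\D$ is a subquotient of an object in its image. The following extends~\cite[Theorem~2.5]{eo} beyond finite tensor categories, where adjoints always exist.

\begin{corollary}\label{cor:eo}
Let $F:\C\to\D$ be a surjective tensor functor with a left adjoint. If $\C$ has subfactorial growth and $\D$ has a nonzero projective object, then the adjoint is exact and $F$ preserves projective objects.
\end{corollary}

\begin{proof}
Let $P\ne0$ be projective. All objects $X\ot P\ot Y$ are projective, so a short exact sequence in $X$ or in $Y$ yields a split one, and Theorem~\ref{thm:adj} applies. Having an exact left adjoint, $F$ preserves injectives. By duality it preserves projectives.
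\end{proof}

\subsection{Induction along Hopf submonads}

If $T$ is a $\Bbbk$-linear right exact Hopf monad on a tensor category $\C$, then the category $\C_T$ of $T$-modules is a tensor category, and the forgetful functor is a tensor functor~\cite{bn}. Denote its left adjoint by $L_T$. A morphism $T'\to T$ of such monads induces a tensor functor $F:\C_T\to\C_{T'}$. It has a left adjoint $L$, called \emph{induction}, which is given by the usual coequaliser and satisfies $LL_{T'}\cong L_T$.

\begin{theorem}\label{thm:monad}
Let $T'\to T$ be a morphism of $\Bbbk$-linear right exact Hopf monads on a tensor category of subfactorial growth. If $T$ is exact and $T'\I\to T\I$ is a monomorphism, then induction from $T'$-modules to $T$-modules is exact.
\end{theorem}

\begin{proof}
The length of a $T$-module is at most that of its underlying object, so $\C_T$ has subfactorial growth. The module $P=L_{T'}\I$ is nonzero, as it maps onto $\I$, and it is a subobject of $FL_T\I$. Applying~\eqref{eq:hopf} to $L_{T'}$, we have $X\ot P\ot Y\cong L_{T'}(X\ot Y)$ naturally in the $T'$-modules $X$ and $Y$. The underlying object of $L(X\ot P\ot Y)$ is therefore $T(X\ot Y)$, which is exact in each variable. Now use Theorem~\ref{thm:adj}.
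\end{proof}

For a Hopf subalgebra $B\subseteq H$ in a braided tensor category, take $T'=-\ot B$ and $T=-\ot H$, or their left-handed versions. We find that $H$ is flat over $B$ on both sides as soon as the growth is subfactorial.

\medskip

Two examples mark the limits of these results.

\begin{example}
The second hypothesis of Theorem~\ref{thm:adj} cannot be replaced by surjectivity. Restriction from the finite dimensional algebraic representations of $\mathrm{SL}_2(\mathbb C)$ to those of a Borel subgroup is a surjective tensor functor. It has a right adjoint because the flag variety is projective, hence a left adjoint by duality. The latter is not exact, since the trivial representation is injective for $\mathrm{SL}_2(\mathbb C)$ but not for the Borel subgroup.
\end{example}

\begin{example}\label{ex:notfree}
Faithful flatness cannot be improved to freeness in Theorem~\ref{thm:main}. Let $\C$ be the category of finite dimensional complex representations of $\mathbb Z/2$. Let $H$ be the group algebra of $\mathbb Z/4$, on which $\mathbb Z/2$ acts by inversion, and $B$ the group algebra of the subgroup of order two. Then $B\cong\I^{\oplus2}$, while $H\cong\I^{\oplus3}\oplus\mathrm{sgn}$. The sign representation has even multiplicity in any object $X\ot B$, so $H$ is not a free $B$-module in $\C$. For the same reason, Lagrange's formula does not lift to an identity in $\Gr(\C)$.
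\end{example}

%========================================================%

\end{document}
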